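\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}
\def\a{\alpha}
\def\t{\tau}
\def\la{\langle}
\def\ra{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Divided differences and the difference system\\ for Selberg correlation integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Forrester and Ito showed that the moments of the characteristic polynomial for the Selberg density
are governed by an $(n+1)\times(n+1)$ difference system, and they found the Gauss decomposition
$LDU$ of its matrix. We give a short proof of their theorem. One integration by parts shows that two
triangular arrays of integrals are tables of divided differences on the same nodes. The factor $U$ is
then Lagrange's interpolation formula, and the factor $L$ is Newton's.
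\end{abstract}

\section{Introduction}
The Selberg density is the probability density on $[0,1]^n$ proportional to
\begin{equation}\label{sel}
\prod_{i=1}^n z_i^{\a-1}(1-z_i)^{\beta-1}\prod_{1\le j<k\le n}|z_j-z_k|^{2\t}.
\end{equation}
Random matrix theory knows it as the eigenvalue density of the Jacobi ensemble (see e.g.~\cite{Fo10}).
Integrating $\prod_{i=1}^n|x-z_i|^\mu$ against (\ref{sel}) gives a Selberg correlation integral. As a
function of $x$, such an integral is a component of a solution of a Fuchsian system of rank $n+1$
\cite{Fo93,FR12}. Forrester and Ito \cite{FI10} obtained a companion system for integer shifts of the
exponents, with a matrix $A=LDU$ whose three factors have entries in product form.

The proof in \cite{FI10} develops a method of Aomoto \cite{Ao87} and has three stages. First, two
three-term relations are established for integrals of certain interpolation polynomials, each by
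splitting orbit sums of the symmetric group into three cases and counting. Next, the relations are
iterated by an induction, which produces $L$ and $U^{-1}$. Finally, a ${}_2F_1$ summation is used to
pass from $U^{-1}$ to $U$. Ito \cite{It20} has proved a $q$-analogue, again by repeated use of
three-term relations, and has also derived it from connection matrices by a Riemann--Hilbert method
\cite{It23}. In a wider setting, Markov and Varchenko \cite{MV02} use representation theory to prove
difference equations for hypergeometric solutions of the KZ equations.

Our aim is to prove the theorem of \cite{FI10} without the orbit sums, the induction or the
summation. We keep Aomoto's integration by parts, and also the intermediate integrals and three-term
relations of \cite{FI10}. Two changes are made. The first is to write the integrands in the basis
familiar from the KZ equations \cite{SV91}, where both relations become instances of one identity
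with a proof of a few lines. The second, which we have not found in earlier work, is to observe that
after rescaling each relation is the recurrence defining divided differences on the nodes
$$
y_r=r\big(\a_1+\a_2+(r-1)\t\big),\qquad r=0,1,\dots,n.
$$
The entries of $L$, $D$ and $U$ can then be read off from the interpolation formulas of Newton and
Lagrange, which are the only results we quote.

The theorem is stated in Section 2 and proved in Section 3. Section 4 notes that the same argument
gives $L^{-1}$ and $U^{-1}$. An appendix explains a symmetry convention on which the statement depends.

\section{Definitions and main result}
Fix real $x_1,x_2,x_3$ and complex $\a_1,\a_2,\a_3,\t$, and put
$$
\Phi(z):=\prod_{i=1}^n\prod_{a=1}^3|x_a-z_i|^{\a_a-1}\prod_{1\le j<k\le n}|z_j-z_k|^{2\t}.
$$
Let $\Delta\subset\mathbb R^n$ be a bounded region whose boundary lies in the hyperplanes $z_i=x_a$
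and $z_j=z_k$, and suppose that $\Phi$ is integrable on $\Delta$. The main example is
$\Delta=[0,x]^p\times[0,1]^{n-p}$, with $\{x_1,x_2,x_3\}=\{0,x,1\}$, $0<x<1$, and exponents
$\a_a,\t$ of positive real part. Define
\begin{equation}\label{av}
\la\phi\ra:=\frac1{n!}\sum_{\sigma\in\mathfrak S_n}\int_{\sigma\Delta}\phi(z)\Phi(z)\,dz_1\cdots dz_n,
\qquad
T_{\a_1}\la\phi\ra:=\Big\la\phi\prod_{i=1}^n(z_i-x_1)\Big\ra .
\end{equation}
Thus $\la\phi\ra$ is unchanged when the variables of $\phi$ are permuted. It equals
$\int_\Delta\phi\Phi\,dz$ if either $\Delta$ or $\phi$ is symmetric. This invariance is also used in
\cite{FI10}, and Appendix A shows that it cannot be dropped.

We shall integrate by parts only in the range
\begin{equation}\label{range}
{\rm Re}\,\a_a>2\quad(a=1,2,3),\qquad {\rm Re}\,\t>1 .
\end{equation}

\begin{lem}\label{ibp}
Assume (\ref{range}). For every polynomial $\phi$,
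$$
\Big\la\frac{\partial\phi}{\partial z_1}
+\Big(\sum_{a=1}^3\frac{\a_a-1}{z_1-x_a}+\sum_{k=2}^n\frac{2\t}{z_1-z_k}\Big)\phi\Big\ra=0,
$$
and each term is separately integrable.
\end{lem}
{\bf Proof.} \quad By (\ref{range}), $\Phi$ is continuously differentiable and vanishes on the
boundary of each $\sigma\Delta$, while $\Phi/(z_1-x_a)$ and $\Phi/(z_1-z_k)$ are bounded on
$\sigma\Delta$. The expression being integrated is $\partial(\phi\Phi)/\partial z_1$. \hfill$\Box$

\medskip
Write $(u;\t)_m:=u(u+\t)\cdots(u+(m-1)\t)$, with $(u;\t)_0:=1$, and
$$
\gamma:=\a_1+\a_2,\qquad \delta:=\a_1+\a_2+\a_3 .
$$

\begin{thm}[{Forrester and Ito \cite[Theorem 2.2]{FI10}}]\label{main}
For $i=0,1,\dots,n$ let
$$
\varphi_i(z):=\prod_{l=1}^{n-i}(x_2-z_l)\prod_{l=n-i+1}^n(x_3-z_l).
$$
Then
\begin{equation}\label{sys}
T_{\a_1}(\la\varphi_0\ra,\dots,\la\varphi_n\ra)=(\la\varphi_0\ra,\dots,\la\varphi_n\ra)\,LDU,
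\end{equation}
where $L=(l_{ij})$ is lower triangular, $D={\rm diag}(d_0,\dots,d_n)$, and $U=(u_{ij})$ is upper
triangular, with
\begin{align*}
l_{ij}&=(-1)^{i-j}\binom{n-j}{n-i}\frac{(\a_2+j\t;\t)_{i-j}}{(\gamma+2j\t;\t)_{i-j}}
\Big(\frac{x_2-x_1}{x_3-x_1}\Big)^{i-j}&&(i\ge j),\\[4pt]
d_j&=\frac{(\a_1;\t)_j\,(\gamma+2j\t;\t)_{n-j}\,(x_2-x_1)^j(x_3-x_1)^{n-j}}
{(\gamma+(j-1)\t;\t)_j\,(\delta+(n+j-1)\t;\t)_{n-j}},\\[4pt]
u_{ij}&=(-1)^{j-i}\binom ji\frac{(\a_3+(n-j)\t;\t)_{j-i}}{(\gamma+2i\t;\t)_{j-i}}&&(i\le j),
\end{align*}
provided that no denominator vanishes.
\end{thm}

It is enough to prove this under the condition (\ref{range}). Indeed, adding $t$ to each of
$\a_1,\a_2,\a_3,\t$ multiplies $\Phi$ by the $t$-th power of a bounded non-negative function on
$\Delta$. The integrals in (\ref{sys}) are therefore holomorphic for ${\rm Re}\,t>0$ and continuous
as $t\to0^+$. The matrix entries are rational in $t$ and regular at $t=0$. So if (\ref{sys}) holds for
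all large $t$, it holds at $t=0$. We assume (\ref{range}) from now on. In particular, every shifted
factorial by which we divide is non-zero.

\section{Interpolation polynomials and divided differences}
Introduce the cubic and the three quadratics
$$
P(w):=-(w-x_1)(w-x_2)(w-x_3),\qquad X_a(w):=\frac{P(w)}{w-x_a}\quad(a=1,2,3).
$$
For linear forms $q_1,\dots,q_n$ in the symbols $X_1,X_2,X_3$ set
$$
[q_1q_2\cdots q_n]:=\la q_1(z_1)q_2(z_2)\cdots q_n(z_n)\ra ,
$$
so that each factor receives its own integration variable. The right side is symmetric and
multilinear in the $q_k$. Hence $[\,\cdot\,]$ extends to a linear functional on homogeneous
polynomials of degree $n$ in the three symbols.

\begin{lem}\label{key}
Let $Q=q_2\cdots q_n$, where each factor has the form $X_a$ or $X_a-X_b$ $(a\ne b)$. Let $m_a$ be the
number of factors in which $X_a$ appears. Then
$$
\sum_{a=1}^3(\a_a+m_a\t)\,[X_aQ]=0 .
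$$
\end{lem}
{\bf Proof.} \quad Take $\phi=P(z_1)q_2(z_2)\cdots q_n(z_n)$ in Lemma \ref{ibp}, and use
$P'=X_1+X_2+X_3$. Averaging the $k$-th term over the interchange of $z_1$ and $z_k$ gives
$$
\sum_{a=1}^3\a_a[X_aQ]
+\t\sum_{k=2}^n\Big\la\frac{P(z_1)q_k(z_k)-P(z_k)q_k(z_1)}{z_1-z_k}\prod_{l\ne1,k}q_l(z_l)\Big\ra=0 .
$$
If $q_k=X_a$, then $P(w)=(w-x_a)X_a(w)$ shows that the fraction equals $X_a(z_1)X_a(z_k)$, so the
$k$-th average is $[X_aQ]$. If $q_k=X_a-X_b$, then by linearity the $k$-th average is
$[(X_a^2-X_b^2)\,Q/q_k]=[(X_a+X_b)Q]$. Summing over $k$ gives the result. \hfill$\Box$

\medskip
When $Q$ is a monomial, this is the known relation saying that hypergeometric solutions of the
$\mathfrak{sl}_2$ KZ equations are singular vectors; see \cite{SV91} and, for two points $x_a$,
\cite[Section 5]{TV03}. Differences are allowed as factors because they supply the linear
polynomials in $\varphi_i$. With $B:=X_3-X_1$ and $C:=X_2-X_1$ we have
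\begin{align*}
X_3(w)&=(w-x_1)(x_2-w),& B(w)&=(x_3-x_1)(x_2-w),\\
X_2(w)&=(w-x_1)(x_3-w),& C(w)&=(x_2-x_1)(x_3-w).
\end{align*}
For $0\le r\le s\le n$ define
$$
F_{r,s}:=[C^rX_2^{s-r}X_3^{n-s}],\qquad G_{r,s}:=[C^rB^{s-r}X_3^{n-s}].
$$
Up to constant factors, these are the integrals of the interpolation polynomials $\varphi_{s,n-r}$
and $\varphi_{r,n-s}$ of \cite{FI10}. The two arrays share their diagonal, and each carries one side
of (\ref{sys}) along an edge:
\begin{equation}\label{edges}
F_{k,k}=G_{k,k},\qquad F_{0,j}=T_{\a_1}\la\varphi_j\ra,\qquad
G_{i,n}=(x_2-x_1)^i(x_3-x_1)^{n-i}\la\varphi_i\ra .
\end{equation}

\begin{cor}[Three-term relations]\label{three}
For $0\le r<s\le n$,
\begin{align}
(\gamma+(r+s-1)\t)F_{r,s}&=(\a_1+r\t)F_{r+1,s}-(\a_3+(n-s)\t)F_{r,s-1},\label{F}\\
(\gamma+(r+s-1)\t)G_{r,s}&=(\a_2+r\t)G_{r+1,s}+(\delta+(n+s-2)\t)G_{r,s-1}.\label{G}
\end{align}
\end{cor}
{\bf Proof.} \quad For (\ref{F}), apply Lemma \ref{key} to $Q=C^rX_2^{s-r-1}X_3^{n-s}$. Here
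$(m_1,m_2,m_3)=(r,\,s-1,\,n-s)$, and we substitute $X_1=X_2-C$. For (\ref{G}), apply it to
$Q=C^rB^{s-r-1}X_3^{n-s}$. Here $(m_1,m_2,m_3)=(s-1,\,r,\,n-r-1)$, and we substitute $X_1=X_3-B$ and
$X_2=X_3-B+C$. \hfill$\Box$

\medskip
To solve these relations we recall two classical formulas (see e.g.~\cite{dB05}). Given distinct
nodes $y_0,\dots,y_n\in\mathbb C$ and arbitrary values $h_{0,0},\dots,h_{n,n}$, the divided
differences $h_{r,s}$ are defined by
\begin{equation}\label{dd}
(y_s-y_r)h_{r,s}=h_{r+1,s}-h_{r,s-1}\qquad(0\le r<s\le n).
\end{equation}
They satisfy
\begin{equation}\label{LN}
h_{0,j}=\sum_{k=0}^j\frac{h_{k,k}}{\prod_{0\le l\le j,\ l\ne k}(y_k-y_l)},
\qquad
h_{k,k}=\sum_{i=k}^nh_{i,n}\prod_{l=i+1}^n(y_k-y_l).
\end{equation}
The first formula is the leading coefficient of Lagrange's interpolating polynomial on
$y_0,\dots,y_j$. The second is Newton's interpolating polynomial, with the nodes taken in the order
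$y_n,\dots,y_0$, evaluated at $y_k$.

\begin{lem}\label{table}
Suppose that
\begin{equation}\label{rec}
(\gamma+(r+s-1)\t)f_{r,s}=f_{r+1,s}-f_{r,s-1}\qquad(0\le r<s\le n).
\end{equation}
Then
\begin{align}
f_{0,j}&=\sum_{k=0}^j(-1)^{j-k}\binom jk
\frac{f_{k,k}}{(\gamma+(k-1)\t;\t)_k\,(\gamma+2k\t;\t)_{j-k}},\label{lag}\\
f_{k,k}&=\sum_{i=k}^n(-1)^{n-i}\binom{n-k}{n-i}(\gamma+(i+k)\t;\t)_{n-i}\,f_{i,n}.\label{new}
\end{align}
\end{lem}
{\bf Proof.} \quad Put $y_r=r(\gamma+(r-1)\t)$, so that
$$
y_s-y_r=(s-r)(\gamma+(r+s-1)\t).
$$
The nodes are distinct by (\ref{range}), and (\ref{rec}) is exactly (\ref{dd}) for
$h_{r,s}=f_{r,s}/(s-r)!$. The products in (\ref{LN}) are given, for $k\le i\le j$, by
$$
\prod_{l=0}^{k-1}(y_k-y_l)=k!\,(\gamma+(k-1)\t;\t)_k,\qquad
\prod_{l=i+1}^{j}(y_k-y_l)=(-1)^{j-i}\frac{(j-k)!}{(i-k)!}\,(\gamma+(i+k)\t;\t)_{j-i}.
$$
Inserting them gives (\ref{lag}) and (\ref{new}). \hfill$\Box$

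\medskip\noindent
{\bf Proof of Theorem \ref{main}.} \quad By (\ref{F}), the array
\begin{equation}\label{fF}
f_{r,s}=(\a_1;\t)_r\,(\a_3;\t)_{n-s}\,F_{r,s}
\end{equation}
satisfies (\ref{rec}). Apply (\ref{lag}), divide by $(\a_3;\t)_{n-j}$ and use (\ref{edges}). This gives
\begin{equation}\label{U}
T_{\a_1}\la\varphi_j\ra=\sum_{k=0}^jM_k\,u_{kj},\qquad\text{where}\quad
M_k:=\frac{(\a_1;\t)_k}{(\gamma+(k-1)\t;\t)_k}\,F_{k,k}.
\end{equation}
By (\ref{G}), the array
\begin{equation}\label{fG}
f_{r,s}=(-1)^{n-s}(\a_2;\t)_r\,(\delta+(n+s-1)\t;\t)_{n-s}\,G_{r,s}
\end{equation}
also satisfies (\ref{rec}). Apply (\ref{new}) and divide by $(-1)^{n-k}(\a_2;\t)_k$. This gives
$$
(\delta+(n+k-1)\t;\t)_{n-k}\,G_{k,k}
=\sum_{i=k}^n(-1)^{i-k}\binom{n-k}{n-i}(\a_2+k\t;\t)_{i-k}\,(\gamma+(i+k)\t;\t)_{n-i}\,G_{i,n}.
$$
In view of (\ref{edges}) and
$(\gamma+(i+k)\t;\t)_{n-i}=(\gamma+2k\t;\t)_{n-k}/(\gamma+2k\t;\t)_{i-k}$, this reads
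\begin{equation}\label{LD}
M_k=\sum_{i=k}^n\la\varphi_i\ra\,l_{ik}\,d_k .
\end{equation}
Substituting (\ref{LD}) in (\ref{U}) gives (\ref{sys}). \hfill$\Box$

\section{Inverting the triangular factors}
The following by-product is not needed for Theorem \ref{main}. Exchange the roles of the two
interpolation formulas, applying Newton's to the nodes $y_0,\dots,y_j$ and Lagrange's to the nodes
$y_j,\dots,y_n$. For any solution of (\ref{rec}) this gives
\begin{align*}
f_{j,j}&=\sum_{i=0}^j\binom ji(\gamma+(j-1)\t;\t)_i\,f_{0,i},\\
f_{j,n}&=\sum_{i=j}^n(-1)^{n-i}\binom{n-j}{n-i}
\frac{f_{i,i}}{(\gamma+(i+j-1)\t;\t)_{i-j}\,(\gamma+2i\t;\t)_{n-i}} .
\end{align*}
The diagonal of a solution can be chosen freely, so these formulas are inverse to (\ref{lag}) and
(\ref{new}) respectively. Inverse pairs of this kind are well known; compare \cite{Kr96}. Undoing the
rescalings (\ref{fF}) and (\ref{fG}), we find
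\begin{align*}
(U^{-1})_{ij}&=\binom ji\frac{(\a_3+(n-j)\t;\t)_{j-i}}{(\gamma+(i+j-1)\t;\t)_{j-i}}&&(i\le j),\\[4pt]
(L^{-1})_{ij}&=\binom{n-j}{n-i}\frac{(\a_2+j\t;\t)_{i-j}}{(\gamma+(i+j-1)\t;\t)_{i-j}}
\Big(\frac{x_2-x_1}{x_3-x_1}\Big)^{i-j}&&(i\ge j).
\end{align*}
The first of these is \cite[Lemma 3.1]{FI10}, obtained there by the ${}_2F_1$ summation mentioned in
the Introduction.

\appendix
\section{Appendix A -- The region of integration}
In \cite{FI10} the bracket is written as $\int_\Delta\phi\Phi\,dz$, for $\phi$ bounded on $\Delta$ and
$\Phi$ vanishing on $\partial\Delta$. These requirements account for our hypotheses that $\Delta$ is
bounded and that its boundary lies in the stated hyperplanes. The proof there also takes the bracket
to be invariant under permutations of the variables. For symmetric $\Delta$ this is automatic, and
their bracket is (\ref{av}). For other regions it amounts to symmetrizing $\varphi_i$, as (\ref{av}) does.

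The symmetrization is necessary. Take $n=2$, $(x_1,x_2,x_3)=(x,0,1)$ with $0<x<1$, positive
$\a_a$ and $\t$, and $\Delta=[0,x]\times[0,1]$. The polynomials $\varphi_0$ and $\varphi_2$ are
symmetric, while $\varphi_1$ differs from its symmetrization by $(z_2-z_1)/2$. Hence
$$
\int_\Delta\varphi_1\Phi\,dz-\la\varphi_1\ra
=\frac12\int_{[0,x]\times[x,1]}(z_2-z_1)\Phi\,dz>0 .
$$
Since $l_{10}d_0\ne0$, the $j=0$ component of (\ref{sys}) would fail for the unsymmetrized integrals.

\end{document}
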